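\documentclass{article}
\usepackage[a4paper,left=2.5cm,right=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Compact relative $\SO_0(2,q)$-character varieties without Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

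\begin{abstract}
We give a short proof of the theorem of Y. Feng and J. Zhang on compact, totally non-hyperbolic relative $\SO_0(2,q)$-character varieties of punctured spheres containing a dense representation. Equivariant holomorphic maps to the symmetric space are constructed directly, from the Riemann--Roch inequality on $\CC P^1$ and the theorems of Montel and Hurwitz. Compactness and total non-hyperbolicity then follow from the Schwarz lemma. We also show that one clause of the original statement needs a correction, and prove the corrected clause on an explicit domain.
\end{abstract}

\noindent\textbf{Keywords.} Character varieties, Hermitian symmetric spaces, Equivariant holomorphic maps.

\noindent\textbf{2020 Mathematics Subject Classification.} 14M35, 14H60, 32M15

\tableofcontents

\section{Introduction}

Let $\Sigma_{0,s}$ be the oriented sphere with $s\geqslant3$ punctures and let $G$ be a non-compact semisimple Lie group. Prescribing the conjugacy classes of the monodromies around the punctures cuts a relative character variety $\XX_h(\Sigma_{0,s},G)$ out of the $G$-character variety. Although $G$ is not compact, this space can have compact components.

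For $\mathrm{SL}(2,\RR)$ and $s=4$, this was discovered by R. Benedetto and W. M. Goldman in \cite{BG}. B. Deroin and N. Tholozan treated $\mathrm{PSL}(2,\RR)$ and all $s$ in \cite{DT}. They showed that the representations in their components send no simple closed curve to a hyperbolic element, and admit an equivariant holomorphic map for every complex structure on the surface. G. Mondello recovered these components from parabolic Higgs bundles in \cite{Mon}.

In higher rank, N. Tholozan and J. Toulisse found such components for $\mathrm{SU}(p,q)$, $\mathrm{Sp}(2n,\RR)$ and $\SO^*(2n)$ in \cite{TT}, and Y. Feng and J. Zhang did so for $\SO_0(2,q)$ in \cite{FZ}. More recently, C. Wu reinterpreted these examples as local systems of minimal energy in \cite{Wu}. All three papers rest on the parabolic non-abelian Hodge correspondence \cite{Sim,BGM}. The survey \cite{Gol} describes the earlier part of this story.

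In this article we prove the main theorem of \cite{FZ} by classical complex analysis. Let $G=\SO_0(2,q)$ with $q\geqslant2$, and let $\YY$ be its symmetric space. The standard maximal torus $T$ consists of the block diagonal matrices
\[t(\alpha,\beta)=\operatorname{diag}(R_\alpha,R_{\beta_1},\dots,R_{\beta_{\lfloor q/2\rfloor}}),\]
where $R_\theta$ is the rotation by $2\pi\theta$ and a last entry $1$ is added when $q$ is odd. Put $\|\beta\|=\max_i|\beta_i|$ and consider the open set
\[W=\Big\{\big(t(\alpha^j,\beta^j)\big)_{j=1}^{s-1}\ \Big|\ \|\beta^j\|<\alpha^j\text{ for all }j,\quad\sum_{j=1}^{s-1}\big(\alpha^j+\|\beta^j\|\big)<1\Big\}\subset T^{s-1}.\]

\begin{theorem}\label{thm:main}
Let $s\geqslant3$. Consider the following properties of a subset of $\XX_h(\Sigma_{0,s},G)$.
\begin{itemize}
\item[(1)] For each $[\rho]$ in it and each simple closed curve $c$, the eigenvalues of $\rho(c)$ have modulus $1$.
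\item[(2)] It contains a representation whose image is dense in $G$ for the Euclidean topology.
\item[(3)] For each $[\rho]$ in it and each identification of $\Sigma_{0,s}$ with a punctured Riemann sphere, there is a $\rho$-equivariant holomorphic, hence harmonic, map $\widetilde{\Sigma_{0,s}}\to\YY$.
\end{itemize}
Then:
\begin{itemize}
\item[(a)] There is $h\in T^s$ such that the whole of $\XX_h(\Sigma_{0,s},G)$ is compact and satisfies (1)--(3). In particular, so does one of its connected components.
\item[(b)] For almost every $(h_1,\dots,h_{s-1})\in W$ there is $h_s\in T$ such that $\XX_h(\Sigma_{0,s},G)$ has a compact connected component satisfying (1)--(3).
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.1]{FZ}, with one necessary change. There, (b) is stated for a \emph{neighborhood} of the identity in $T^{s-1}$, whereas our $W$ has the identity on its boundary. The statement with a full neighborhood is false for every $s\geqslant3$, as we prove in Proposition \ref{prop:false}. The argument of \cite{FZ} assumes throughout that $\|\beta^j\|<\alpha^j$, which is their condition (W1). Our $W$ contains all tuples near the identity with this property, and all tuples $(h_1,\dots,h_{s-1})$ arising from their weights (W1)--(W3).

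We deduce Theorem \ref{thm:main} from an existence theorem for holomorphic maps. Let $\PP\subset G$ be the set of conjugates of the elements $t(\alpha,\beta)$ with $\|\beta\|<\alpha<1-\|\beta\|$, and let $\mathcal R$ be the set of representations sending each peripheral loop $c_1,\dots,c_s$ into $\PP$. Let $\Omega$ be the connected component of $\mathcal R$ containing the representation
\[\rho_0\colon c_j\longmapsto t(1/s,0),\qquad j=1,\dots,s.\]

\begin{theorem}\label{thm:holo}
Every $\rho\in\Omega$ admits an equivariant holomorphic map $\widetilde{\Sigma_{0,s}}\to\YY$, for every identification of $\Sigma_{0,s}$ with a punctured Riemann sphere.
\end{theorem}

The idea is as follows. The space $\YY$ is an open subset of a projective quadric. For every $\rho\in\mathcal R$, the Riemann--Roch inequality gives a section of a suitable extension of the flat bundle, and this section is automatically isotropic. It therefore defines an equivariant map to the quadric. By Hurwitz's theorem, the map cannot leave $\YY$ as $\rho$ is deformed, and at $\rho_0$ we can write it down.

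Thus we need no Higgs bundles, stability conditions, existence theory for harmonic maps, properness of the Hitchin fibration or Toledo invariant. Nor do we have to treat large $s$ first. We do not reprove the description of the Higgs moduli space as a GIT quotient in \cite[Theorem 1.2]{FZ}, which Theorem \ref{thm:main} does not require.

Several ingredients come from earlier work. The inequalities on the weights originate in \cite{TT,FZ}, and the determination of the underlying Higgs bundle in \cite{FZ} guided our choice of extension. Extending a flat bundle by logarithms of its monodromy is the construction of P. Deligne \cite{Del}. The deduction of (1) from (3) by the Schwarz lemma is due to Tholozan and Toulisse \cite[Theorem 5.4]{TT}; here the same inequality also gives compactness. Open sets of elliptic elements such as $\PP$ are studied in general by J. Hedicke and K.-H. Neeb \cite{HN}.

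\paragraph{Structure of the article} Section \ref{sec:prelim} contains the linear algebra and the classical results we use. Theorem \ref{thm:holo} is proved in Section \ref{sec:holo}, and Theorem \ref{thm:main} in Section \ref{sec:compact}. Section \ref{sec:range}, which is not needed for these proofs, justifies the change of statement.

\section{Preliminaries}\label{sec:prelim}

\subsection{Character varieties}

Write $\Sigma=\Sigma_{0,s}$ and $\Gamma=\pi_1(\Sigma)=\langle c_1,\dots,c_s\mid c_1\cdots c_s=1\rangle$, where the $c_j$ are standard counter-clockwise loops around the punctures. Thus $\Hom(\Gamma,G)\cong G^{s-1}$. Identifications of $\Sigma$ with a punctured Riemann sphere preserve the orientation.

A representation $\rho$ is \textbf{reductive} if $\operatorname{Ad}\circ\rho$ is completely reducible. For $h\in T^s$, let $\Hom_h$ be the set of representations \textbf{of type $h$}, that is, with $\rho(c_j)$ conjugate to $h_j$ for all $j$. It is closed in $\Hom(\Gamma,G)$, because semisimple conjugacy classes are closed. The \textbf{relative character variety} $\XX_h=\XX_h(\Sigma,G)$ is the set of reductive elements of $\Hom_h$ modulo conjugation, with the quotient topology.

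\subsection{Basic Lie theory of \texorpdfstring{$\SO_0(2,q)$}{SO0(2,q)}}

We let $G$ preserve the form
\[\ip{v}{v'}=v_1v_1'+v_2v_2'-v_3v_3'-\dots-v_{q+2}v_{q+2}'\]
on $\RR^{q+2}$, extended \emph{bilinearly} to $\CC^{q+2}$. The conditions $\ip vv=0<\ip v{\bar v}$ say that $\operatorname{Re}v,\operatorname{Im}v$ are orthogonal vectors of equal length spanning a positive definite plane. The lines $[v]$ satisfying them form two connected components, exchanged by complex conjugation. The symmetric space $\YY$ is the component containing
\[o=[e_o],\qquad e_o=(1,\iu,0,\dots,0)/\sqrt2.\]
Its points correspond bijectively to the positive definite planes, and the stabilizer of $o$ is $H=\SO(2)\times\SO(q)$. Note that $t(\alpha,\beta)e_o=\exp(-2\pi\iu\alpha)e_o$. Choosing the conjugate complex structure on $\YY$ would amount to changing the sign of $\alpha$ everywhere.

Let $[e]\in\YY$ with $\ip e{\bar e}=1$, and let $P$ be the corresponding plane. Every $v\in\CC^{q+2}$ decomposes as $v=v^+e+v^-\bar e+v^0$ with $v^0\in P^\perp_\CC$. The space $P^\perp_\CC$ has the Hermitian norm $|v^0|^2=-\ip{v^0}{\overline{v^0}}$, and
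\begin{equation}\label{eq:forms}
\ip vv=2v^+v^-+\ip{v^0}{v^0},\qquad \ip v{\bar v}=|v^+|^2+|v^-|^2-|v^0|^2.
\end{equation}

\begin{lemma}\label{lem:domain}
Let $[v]\in\YY$. Then
\begin{itemize}
\item[(i)] $|v^-|\leqslant|v^+|$ and $|v^0|^2\leqslant2|v^+|^2$; in particular $v^+\neq0$;
\item[(ii)] $\ip vy\neq0$ for every nonzero real isotropic vector $y$.
\end{itemize}
\end{lemma}

\begin{proof}
If $|v^+|=|v^-|$, then $|v^0|^2\geqslant|\ip{v^0}{v^0}|=|v^+|^2+|v^-|^2$, contradicting $\ip v{\bar v}>0$. Since $\YY$ is connected and contains $[e]$, we have $|v^-|<|v^+|$ on $\YY$. Now (i) follows from \eqref{eq:forms}. Part (ii) holds because the orthogonal complement of a positive definite plane is negative definite.
\end{proof}

Let $g\in\PP$ be conjugate to $t(\alpha,\beta)$ with $\|\beta\|<\alpha<1-\|\beta\|$. Then
\[\kappa:=\cos(2\pi\|\beta\|)-\cos(2\pi\alpha)>0.\]
So the smallest eigenvalue of $g+g^{-1}$ is $2\cos(2\pi\alpha)$, and its eigenspace is a positive definite plane $P$. Denote the corresponding point of $\YY$ by $p(g)=[e]$. We have
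\[ge=\exp(-2\pi\iu\alpha)e,\qquad g|_{P^\perp_\CC}=\exp(2\pi\iu B),\]
where $2\pi\iu B$ is the principal logarithm. The endomorphism $B$ is Hermitian, traceless and skew for $\ip\cdot\cdot$, and its operator norm is $\|B\|=\|\beta\|<1/2$. Splitting a real vector $y$ along $P\oplus P^\perp$ gives
\begin{equation}\label{eq:move}
\ip y{gy}\leqslant\cos(2\pi\alpha)\ip yy-\kappa|y^0|^2.
\end{equation}

\begin{lemma}\label{lem:P}
The set $\PP$ is open, and $p(g)$, $\alpha$, $B$ depend continuously on $g\in\PP$. Any representation whose image meets $\PP$ is reductive.
\end{lemma}

\begin{proof}
For $g'$ near $g$, the two eigenvalues of $g'+g'^{-1}$ near $2\cos(2\pi\alpha)$ determine a real $g'$-invariant plane near $P$. This plane is positive definite. So $g'$ is conjugate, by an element near the identity, to an element near $g$ in the compact stabilizer of $p(g)$. Its rotation angles are near those of $g$, which proves the first assertion.

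By \eqref{eq:move}, $\ip y{gy}<0$ for every nonzero real isotropic $y$. Hence $g$ preserves no nonzero totally isotropic subspace of $\RR^{q+2}$. If $U$ is invariant under a group containing $g$, it follows that $U\cap U^\perp=0$. So this group acts completely reducibly on $\RR^{q+2}$. It then acts completely reducibly on $\mathfrak g\cong\Lambda^2\RR^{q+2}$, by Chevalley's theorem that tensor products of completely reducible finite-dimensional representations are completely reducible in characteristic zero \cite{Che}.
\end{proof}

In particular, $\mathcal R$ is open in $\Hom(\Gamma,G)$, and $\Omega$ is open and closed in $\mathcal R$. Since $G$ is connected, $\Omega$ is invariant under conjugation.

\subsection{Some auxiliary results}

Besides the maximum principle and Montel's theorem, we use three classical results.

\begin{itemize}
\item \textbf{Riemann--Roch.} A holomorphic vector bundle $\mathcal E$ on $\CC P^1$ satisfies $\dim\mathrm H^0(\mathcal E)\geqslant\deg\mathcal E+\operatorname{rank}\mathcal E$.
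\item \textbf{Hurwitz.} On a connected Riemann surface, a locally uniform limit of holomorphic functions without zeros either has no zeros or vanishes identically.
\item \textbf{Ahlfors--Schwarz} \cite{Ahl}, \cite[Chapter III]{Kob}. Scale the invariant K\"ahler metric of $\YY$ so that its holomorphic sectional curvature is at most $-1$. Then every holomorphic map from the hyperbolic plane to $\YY$ is $1$-Lipschitz.
\end{itemize}

We write $d$ for the distance on $\YY$. Recall also that holomorphic maps between K\"ahler manifolds are harmonic.

\section{Equivariant holomorphic maps via vector bundles}\label{sec:holo}

In this section we fix an identification $\Sigma=\CC P^1\setminus\{x_1,\dots,x_s\}$ with $x_s=\infty$, and disjoint closed coordinate discs $\Delta_j=\{|w_j|\leqslant1\}$ centered at the $x_j$. Let $\widetilde\Delta_j\subset\widetilde\Sigma$ be the component of the preimage of $\Delta_j\setminus\{x_j\}$ preserved by $c_j$. It carries a branch of $\log w_j$, to which $c_j$ adds $2\pi\iu$.

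\subsection{A space of isotropic sections}

For $\rho\in\mathcal R$, let $e_j,P_j,\alpha^j,B_j$ be the data attached to $\rho(c_j)$. Put $m_j=0$ for $j<s$ and $m_s=1$, and define an endomorphism $A_j$ of $\CC^{q+2}$ by
\[A_je_j=(m_j-\alpha^j)e_j,\qquad A_j\bar e_j=\alpha^j\bar e_j,\qquad A_j=m_j+B_j\ \text{ on }(P_j^\perp)_\CC.\]
Then $A_j$ is continuous in $\rho$, $\exp(2\pi\iu A_j)=\rho(c_j)$ and $\operatorname{tr}A_j=m_j(q+1)$.

If $\sigma\colon\widetilde\Sigma\to\CC^{q+2}$ is holomorphic and $\rho$-equivariant, then $u_j=w_j^{-A_j}\sigma|_{\widetilde\Delta_j}$ is single-valued on $\Delta_j\setminus\{x_j\}$. Let $V_\rho$ be the vector space of those $\sigma$ for which every $u_j$ extends holomorphically to $x_j$. Dropping the index $j$, an element of $V_\rho$ has the local form
\begin{equation}\label{eq:local}
\sigma=w^{m-\alpha}u^+\,e+w^{\alpha}u^-\,\bar e+w^{m+B}u^0,
\end{equation}
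with $u^+,u^-,u^0$ holomorphic on the disc.

\begin{lemma}\label{lem:RR}
For every $\rho\in\mathcal R$ we have $V_\rho\neq0$, and every $\sigma\in V_\rho$ satisfies $\ip\sigma\sigma\equiv0$.
\end{lemma}

\begin{proof}
Extend the flat bundle $(\widetilde\Sigma\times\CC^{q+2})/\Gamma$ to a holomorphic bundle $\mathcal E$ on $\CC P^1$ by taking the columns of $w_j^{A_j}$ as a frame on $\Delta_j$. Then $V_\rho=\mathrm H^0(\mathcal E)$. Since $\det\rho=1$, the constant $1$ is a section of $\det\mathcal E$ over $\Sigma$. It has no zeros there, and has order $-\operatorname{tr}A_j$ at $x_j$. So $\deg\mathcal E=-(q+1)$, and Riemann--Roch gives $\dim V_\rho\geqslant1$.

The function $\ip\sigma\sigma$ descends to $\Sigma$. By \eqref{eq:forms} and \eqref{eq:local}, near a puncture it equals
\[2w^mu^+u^-+w^{2m}\ip{u^0}{u^0}.\]
It is therefore holomorphic on $\CC P^1$ and vanishes at $x_s$, so it is zero.
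\end{proof}

Fix a compact set $K\subset\widetilde\Sigma$ which projects onto the complement of the open discs and contains, for each $j$, the arc $\log w_j\in[0,2\pi\iu]$ of $\widetilde\Delta_j$. Let
\[\mathcal S=\big\{(\rho,\sigma)\ \big|\ \rho\in\mathcal R,\ \sigma\in V_\rho,\ \max_K\|\sigma\|=1\big\},\]
where $\|\cdot\|$ is the standard norm of $\CC^{q+2}$. We use the topology of locally uniform convergence for $\sigma$.

\begin{lemma}\label{lem:montel}
If $(\rho_n,\sigma_n)\in\mathcal S$ and $\rho_n$ converges in $\mathcal R$, then a subsequence converges in $\mathcal S$. Along any convergent sequence in $\mathcal S$, the functions $u_j$ converge uniformly on $\Delta_j$.
\end{lemma}

\begin{proof}
The functions $u_{j,n}$ are uniformly bounded on $\partial\Delta_j$, hence on $\Delta_j$. So the $\sigma_n$ are uniformly bounded on $K$ and on compact subsets of the $\widetilde\Delta_j$. By equivariance they are uniformly bounded on every compact subset of $\widetilde\Sigma$, and Montel's theorem gives a convergent subsequence. Whenever $\rho_n$ and $\sigma_n$ converge, the $u_{j,n}$ converge uniformly on $\partial\Delta_j$, hence on $\Delta_j$. Thus the limit lies in $\mathcal S$.
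\end{proof}

\subsection{Positive sections}

\begin{definition}
A pair $(\rho,\sigma)\in\mathcal S$ is \textbf{positive} if $\sigma$ has no zeros, $[\sigma]$ takes its values in $\YY$, and $u_j^+(0)\neq0$ for all $j$.
\end{definition}

\begin{proposition}\label{prop:clopen}
The positive pairs form an open and closed subset of $\mathcal S$.
\end{proposition}

\begin{proof}
Near a given $\rho$ we choose the vectors $e_j$ continuously. Since $B$ is Hermitian, \eqref{eq:forms} and \eqref{eq:local} give, for $0<|w|\leqslant1$,
\begin{equation}\label{eq:estimate}
\ip\sigma{\bar\sigma}\geqslant|w|^{2(m-\alpha)}\Big(|u^+|^2-|w|^{2(\alpha-\|B\|)}|u^0|^2\Big).
\end{equation}
The exponent $\alpha-\|B\|$ is positive. So if $u_j^+(0)\neq0$, then $\ip\sigma{\bar\sigma}>0$ on a punctured neighborhood of $x_j$. By Lemma \ref{lem:montel}, one neighborhood works for all nearby pairs.

\emph{Openness.} Let $(\rho',\sigma')$ be close to a positive pair. Its coefficients $u_j^+(0)$ are nonzero. The function $\ip{\sigma'}{\bar\sigma'}$ descends to $\Sigma$. It is positive near the punctures by the above, and on the remaining compact set by uniform convergence. As $\sigma'$ is isotropic and $\widetilde\Sigma$ is connected, $[\sigma']$ takes its values in $\YY$ or in the conjugate component. Its value at any one point shows that the first case holds.

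\emph{Closedness.} Let $(\rho,\sigma)$ be a limit of positive pairs $(\rho_n,\sigma_n)$. By Lemma \ref{lem:domain}(i) and positivity, $u_{j,n}^+$ has no zeros on $\Delta_j$. The inequalities of that lemma pass to the limit, so $u_j^+\equiv0$ would force $\sigma\equiv0$, contrary to the normalization. By Hurwitz's theorem, $u_j^+(0)\neq0$ for all $j$.

By \eqref{eq:estimate} there is now a point $z_1$ where $\ip\sigma{\bar\sigma}>0$. Being a limit of points of $\YY$, the line $[\sigma(z_1)]$ lies in $\YY$. Suppose that $\ip\sigma{\bar\sigma}$ vanishes at some point $z_0$. Since $\ip\sigma\sigma=0$ as well, the real and imaginary parts of $\sigma(z_0)$ span a totally isotropic subspace, possibly zero. Hence there is a nonzero real isotropic vector $y$ with $\ip{\sigma(z_0)}y=0$. By Lemma \ref{lem:domain}(ii), the holomorphic functions $\ip{\sigma_n}y$ have no zeros, and their limit $\ip\sigma y$ is nonzero at $z_1$. This contradicts Hurwitz's theorem. So $\ip\sigma{\bar\sigma}>0$ everywhere, and $[\sigma]$ takes its values in $\YY$.
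\end{proof}

\subsection{Proof of Theorem \ref{thm:holo}}

Let $\mathcal S_\Omega$ be the part of $\mathcal S$ lying over $\Omega$. The projection $\mathcal S_\Omega\to\Omega$ is closed by Lemma \ref{lem:montel}. Its fibers are unit spheres in nonzero complex normed spaces by Lemma \ref{lem:RR}, so they are non-empty and connected. A partition of $\mathcal S_\Omega$ into two closed sets would therefore project to such a partition of $\Omega$. Hence $\mathcal S_\Omega$ is connected.

For the representation $\rho_0$, consider
\[\sigma_0=\prod_{j=1}^{s-1}(z-x_j)^{-1/s}\cdot e_o.\]
This map is $\rho_0$-equivariant. Up to a holomorphic unit, it equals $w_j^{-1/s}e_o$ near $x_j$ for $j<s$, and $w_s^{1-1/s}e_o$ near $\infty$. After scaling, $(\rho_0,\sigma_0)$ is thus a positive pair. By Proposition \ref{prop:clopen}, every pair in $\mathcal S_\Omega$ is positive. For $\rho\in\Omega$ and any nonzero $\sigma\in V_\rho$, the map $[\sigma]\colon\widetilde\Sigma\to\YY$ is the required one.\qed

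\section{Compact components in the relative character variety}\label{sec:compact}

\subsection{A compactness criterion}

\begin{proposition}\label{prop:criterion}
Let $Z\subset\Hom(\Gamma,G)$ be a closed, conjugation invariant set of reductive representations. If $Z/G$ satisfies (3), then it is compact and satisfies (1).
\end{proposition}

\begin{proof}
Give $\Sigma$ a complete hyperbolic metric of finite area, and let $f$ be a holomorphic $\rho$-equivariant map for its conformal structure. The Ahlfors--Schwarz lemma gives
\begin{equation}\label{eq:schwarz}
d\big(f(z),\rho(c)f(z)\big)\leqslant d_{\widetilde\Sigma}(z,cz)\qquad(z\in\widetilde\Sigma,\ c\in\Gamma).
\end{equation}
Fix the metric and $z$. After conjugating $\rho$ we may assume that $f(z)=o$. Then \eqref{eq:schwarz} confines each $\rho(c_j)$ to a compact subset of $G$ independent of $\rho$. So $Z/G$ is the image of a compact subset of $Z$.

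If $c$ is simple, the right side of \eqref{eq:schwarz} can be made arbitrarily small: move $z$ into the cusp if $c$ is peripheral, and pinch $c$ otherwise. So conjugates of $\rho(c)$ accumulate on the compact group $H$. Hence $\rho(c)$ has the characteristic polynomial of an element of $H$.
\end{proof}

\begin{corollary}\label{cor:omega}
Suppose that $\Omega_h:=\Omega\cap\Hom_h$ is non-empty. Then $\Omega_h/G$ is a compact, open and closed subset of $\XX_h$ satisfying (1) and (3).
\end{corollary}

\begin{proof}
All $h_j$ lie in $\PP$, so $\Hom_h\subset\mathcal R$. Thus $\Omega_h$ is open and closed in the closed set $\Hom_h$. Its elements are reductive by Lemma \ref{lem:P}. Apply Theorem \ref{thm:holo} and Proposition \ref{prop:criterion}.
\end{proof}

\subsection{Dense representations}

Call an element of $T$ \textbf{generic} if its powers are dense in $T$. By Kronecker's theorem, almost every element is generic. The following standard argument takes the place of the theorem of Winkelmann \cite{Win} used in \cite{FZ}.

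\begin{lemma}\label{lem:dense}
If $h_1,h_2\in T$ are generic, there are $k\in G$ arbitrarily close to the identity such that $h_1$ and $kh_2k^{-1}$ generate a dense subgroup of $G$.
\end{lemma}

\begin{proof}
The Lie algebra $\mathfrak t$ of $T$ is a Cartan subalgebra of $\mathfrak g$. Choose a regular $X\in\mathfrak t$, and $Y\in\mathfrak g$ with a nonzero component in every root space of $\mathfrak g_\CC$. Let $k=\exp(\varepsilon Y)$. For small $\varepsilon\neq0$, the element $\operatorname{Ad}(k)X=X+\varepsilon[Y,X]+O(\varepsilon^2)$ also has a nonzero component in every root space.

The closure of the group generated by $h_1$ and $kh_2k^{-1}$ contains $T$ and $kTk^{-1}$. Its complexified Lie algebra contains $\mathfrak t$ and $\operatorname{Ad}(k)X$, and therefore every root component of $\operatorname{Ad}(k)X$. So it is all of $\mathfrak g_\CC$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(b)}

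Let $(h_1,\dots,h_{s-1})\in W$, with $h_j=t(\alpha^j,\beta^j)$. The inequalities defining $W$ show that each $h_j$ lies in $\PP$, and so does
\[(h_1\cdots h_{s-1})^{-1}=t\Big(1-\sum_j\alpha^j,\,-\sum_j\beta^j\Big).\]
So the representation given by $c_j\mapsto h_j$ for $j<s$ lies in $\mathcal R$. These inequalities define a convex set of parameters, which contains the point $\alpha^j=1/s$, $\beta^j=0$ corresponding to $\rho_0$. Hence the representation lies in $\Omega$.

Assume that $h_1$ and $h_2$ are generic, as is the case almost everywhere in $W$. Replace the image of $c_2$ by $kh_2k^{-1}$, with $k$ near the identity as in Lemma \ref{lem:dense}, and adjust the image of $c_s$ accordingly. Since $\Omega$ is open, we obtain a dense representation $\rho\in\Omega$. The element $\rho(c_s)\in\PP$ is conjugate to some $h_s\in T$, so $\rho\in\Omega_h$. By Corollary \ref{cor:omega}, the connected component of $[\rho]$ in $\XX_h$ is a closed subset of $\Omega_h/G$. It is compact and satisfies (1)--(3).\qed

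\subsection{Proof of Theorem \ref{thm:main}(a)}

We begin with three punctures. Put $r=t(1/3,0)$.

\begin{lemma}\label{lem:pants}
Let $s=3$. If $h\in T^3$ is close enough to $(r,r,r)$, then $\Hom_h\subset\Omega$.
\end{lemma}

\begin{proof}
Let $\rho\in\Hom_h$, $g_j=\rho(c_j)$ and $L=g_1^{-1}+\mathrm{id}+g_2$. For a real vector $y$ we have $\ip{g_1^{-1}y}{g_2y}=\ip y{g_3y}$, since $g_1g_2g_3=1$. Expanding and using \eqref{eq:move}, we get
\[\ip{Ly}{Ly}=3\ip yy+2\sum_{j=1}^3\ip y{g_jy}\leqslant\varepsilon\ip yy-2\sum_{j=1}^3\kappa_j|y_j^0|^2.\]
Here $y_j^0$ is the component of $y$ in $P_j^\perp$ and $\varepsilon=3+2\sum_j\cos(2\pi\alpha^j)$. As $h\to(r,r,r)$ we have $\varepsilon\to0$ and $\kappa_j\to3/2$, so we may assume $|\varepsilon|<1\leqslant2\kappa_j$.

The preimage under $L$ of a positive definite plane has dimension at least $2$. Choose a plane $\Pi$ in it. On $\Pi$ we have $\ip{Ly}{Ly}\geqslant0$, so
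\[|y_j^0|^2\leqslant\varepsilon\ip yy\qquad(y\in\Pi,\ j=1,2,3).\]
A nonzero $y$ with $\ip yy\leqslant0$ has $y_j^0\neq0$ and $|y_j^0|^2\geqslant|\ip yy|$, which violates this inequality. Thus $\Pi$ is positive definite, and after conjugating $\rho$ it corresponds to $o$. The inequality also shows that $\Pi$ is the graph of a linear map $P_j\to P_j^\perp$ of norm at most $\sqrt{|\varepsilon|}$.

Hence $d(o,p(g_j))\to0$ as $h\to(r,r,r)$, uniformly in $\rho$. Since also $\alpha^j\to1/3$ and $\|B_j\|\to0$, each $g_j$ tends to $r$. So a conjugate of $\rho$ is close to $\rho_0$, and therefore lies in the open set $\Omega$.
\end{proof}

For $s=3$, choose generic $h_1,h_2$ close to $r$, and $k$ close to the identity as in Lemma \ref{lem:dense}. Then $(h_1kh_2k^{-1})^{-1}$ is close to $r$. By Lemma \ref{lem:P} it is conjugate to some $h_3\in T$ close to $r$. So $\Hom_h$ contains a dense representation, and $\XX_h=\Omega_h/G$ by Lemma \ref{lem:pants}. Corollary \ref{cor:omega} gives the other assertions.

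For $s>3$, take $h=(h_1,h_2,h_3,1,\dots,1)$ with the same $h_1,h_2,h_3$. The representations of type $h$ are those pulled back from representations of type $(h_1,h_2,h_3)$ by the inclusion $\Sigma_{0,s}\subset\Sigma_{0,3}$ which fills in the last punctures. They are reductive, and one of them is dense. For any identification of $\Sigma_{0,s}$ with a punctured Riemann sphere, this inclusion lifts to an equivariant holomorphic map of the universal covers. Composing it with the maps just obtained for $s=3$ proves (3). Proposition \ref{prop:criterion}, applied to $Z=\Hom_h$, gives compactness and (1).

In both cases, the connected component of a dense representation is compact and satisfies (1)--(3). This completes the proof of Theorem \ref{thm:main}.\qed

\begin{remark}
For $s\geqslant4$, the weights (W1)--(W3) of \cite{FZ} do not in general give (a). For instance, they allow $h_j=t(1/(s+1),0)$ for all $j$. The cocompact Fuchsian group uniformizing a sphere with $s$ cone points of order $s+1$ defines, through $\SO_0(2,1)\subset G$, a point of this $\XX_h$. It sends the simple curve $c_1c_2$ to a hyperbolic element. So for such weights only a part of $\XX_h$ can satisfy (1). This is why we used trivial entries above. In (b), no entry is trivial.
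\end{remark}

\section{The range of the boundary monodromy}\label{sec:range}

We finally show that $W$ cannot be replaced by a neighborhood of the identity.

\begin{proposition}\label{prop:false}
Let $s\geqslant3$. Suppose that $\rho(c_1),\rho(c_2)\in\PP$ satisfy $\alpha^j-\|B_j\|>1/2$ for $j=1,2$. If $\rho$ satisfies (3), then it fixes a point of $\YY$; in particular it is not dense.
\end{proposition}

The hypothesis holds when $h_1,h_2$ have the form $t(-a,\beta)=t(1-a,\beta)$ with $\|\beta\|<a<1/4$. Every neighborhood of the identity in $T^{s-1}$ contains a non-empty open set of such tuples. For these, no choice of $h_s$ gives a component satisfying (2) and (3). The same holds for the conjugate complex structure on $\YY$, with $t(a,\beta)$ in place of $t(-a,\beta)$. When $s\geqslant5$, we can take $h_1,h_2$ of the first kind and $h_3,h_4$ of the second, and so exclude both complex structures at once.

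\begin{proof}
Write $g_j=\rho(c_j)$ and $\theta=\max_{j=1,2}(1-\alpha^j+\|B_j\|)<1/2$. Given $R>2$, choose an identification with $x_1=0$, $x_2=1$ and all other punctures outside $\{|z|\leqslant2R\}$. Arrange that the tails of the loops $c_1$ and $c_2$ form the segment $[0,1]$. Let $f$ be a holomorphic equivariant map, and let $\|f'\|$ be the norm of its derivative with respect to $z$.

For $j=1,2$, the coordinate $\zeta=v^0/v^+$ centered at $p(g_j)$ is bounded on $\YY$ by Lemma \ref{lem:domain}, and $g_j$ acts on it by $\exp(2\pi\iu(\alpha^j+B_j))$. So on $\widetilde\Delta_j$ we have $\zeta\circ f=w_j^{\alpha^j+B_j}\phi(w_j)$ with $\phi$ single-valued. Since $\alpha^j+\|B_j\|<1$, we have $\phi=o(|w_j|^{-1})$, so $\phi$ extends holomorphically to $0$. Therefore $f\to p(g_j)$ and $\|f'\|=O(|w_j|^{-\theta})$ as $w_j\to0$ in $\widetilde\Delta_j$.

The function $\psi=\|f'\|\cdot|z(z-1)|^\theta$ is thus single-valued and bounded near $0$ and $1$. Its logarithm is subharmonic, because $\YY$ has negative holomorphic sectional curvature. For $|z|=R$, the Ahlfors--Schwarz lemma on the disc of radius $R/2$ around $z$ gives $\|f'(z)\|\leqslant4/R$. By the maximum principle, $\psi\leqslant8R^{2\theta-1}$ for $|z|\leqslant R$. Integrating along the segment gives
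\[d\big(p(g_1),p(g_2)\big)\leqslant8R^{2\theta-1}\int_0^1\big(x(1-x)\big)^{-\theta}\,\mathrm dx.\]
Letting $R\to\infty$, we obtain $p(g_1)=p(g_2)=:p$.

The braid move $(a,b)\mapsto(b,b^{-1}ab)$ on two consecutive loops takes a standard system of loops to another one. For $k\geqslant3$, such moves produce a system beginning with $(c_1,c_k,c_k^{-1}c_2c_k)$, and then one beginning with $(c_1,c_k^{-1}c_2c_k)$. The argument above, applied to the last system, gives $p=p(g_k^{-1}g_2g_k)=g_k^{-1}p$. So every generator fixes $p$.
\end{proof}

\end{document}
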